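\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bL}{\mathbf L}
\newcommand{\cS}{\mathcal S}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
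\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\begin{document}

\title[Formal Degrees via Schur Orthogonality]{Formal Degrees and Maximal Parabolic Induction via Schur Orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a generic discrete series of an unramified $p$-adic group, induced from a supercuspidal $\sigma$ of a maximal Levi subgroup. We give a short proof of Y.~Wang's formula for $d(\pi)/d(\sigma)$ in terms of adjoint $\gamma$-factors, under the same hypotheses on the Langlands parameters. The proof uses no spectral decomposition and no Plancherel formula. It compares the Schur orthogonality relations of $\pi$ and $\sigma$ by means of one elementary truncation. We also show that the identity between component groups which appears in Wang's theorem always holds.
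\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Throughout, $F$ is a finite extension of $\mathbb Q_p$ and $\psi$ is a nontrivial additive character of $F$. Consider a connected reductive $F$-group $\bG$ with maximal central split torus $\bA_{\bG}$, and write $G$, $A_G$ for their groups of $F$-points.

The formal degree $d(\pi)>0$ of a discrete series $\pi$ of $G$ is the constant in the Schur orthogonality relation
\begin{equation}\label{schur}
\int_{G/A_G}\langle \pi(g)u,\tilde u_1\rangle\,\langle u_1,\tilde\pi(g)\tilde u\rangle\,dg
=\frac{\langle u,\tilde u\rangle\,\langle u_1,\tilde u_1\rangle}{d(\pi)}.
\end{equation}
Here $u,u_1$ are vectors of $\pi$, and $\tilde u,\tilde u_1$ are vectors of its contragredient $\tilde\pi$; the integral converges absolutely. For a Haar measure determined by $\psi$ (cf.\ \S\ref{sec measures}), Hiraga, Ichino and Ikeda \cite{HII} predict that
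\begin{equation}\label{HII}
d(\pi)=\frac{\dim\rho_\pi}{|\cS^\natural_{\varphi_\pi}|}\cdot|\gamma(0,\pi,\Ad,\psi)|,
\end{equation}
where $(\varphi_\pi,\rho_\pi)$ is the refined Langlands parameter of $\pi$ and $\cS^\natural_{\varphi_\pi}$ is a finite group attached to $\varphi_\pi$ (cf.\ \S\ref{sub parameters}).

Wang \cite{Wang} examined how \eqref{HII} behaves under parabolic induction in the following situation:
\begin{itemize}
\item $\bG$ is unramified, and $\bP=\bM\bN$ is the standard maximal parabolic subgroup obtained by removing a simple root $\alpha$, with fundamental weight $\tilde\alpha$;
\item $\sigma$ is an irreducible unitary generic supercuspidal representation of $M$, and $\pi$ is a generic discrete series contained in $i_P^G\sigma_{\tilde\alpha/j}$, where $j\in\{1,2\}$.
\end{itemize}
By \cite[Theorem 8.1]{Shahidi}, this covers all generic discrete series supported on $\bM$. Let $\chi$ be the generator of $X^*(\bM/\bA_{\bG})\simeq\ZZ$ which pairs positively with $\alpha^\vee$, and let $m$ be the index in $X^*(\bA_{\bM}/\bA_{\bG})$ of the subgroup generated by the restriction of $\chi$. We give a new proof of the following result (Theorem \ref{main} below).

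\begin{theorem*}[{\cite[Theorem 6.3]{Wang}}]
Assume the refined local Langlands correspondence for $\bG$ and $\bM$, together with the hypotheses {\rm(H1)--(H3)} of \S\ref{sub hypotheses}. Then
\[
\frac{d(\pi)}{d(\sigma)}=j^{-1}\cdot\frac{m}{\langle\chi,\alpha^\vee\rangle}\cdot
\frac{|\gamma(0,\pi,\Ad,\psi)|}{|\gamma(0,\sigma,\Ad,\psi)|}.
\]
This is the value predicted by \eqref{HII} exactly when
$|\cS^\natural_{\varphi_\pi}|/|\cS^\natural_{\varphi_\sigma}|=j\langle\chi,\alpha^\vee\rangle/m$.
\end{theorem*}

To our knowledge, the only earlier proof in this generality is that of \cite{Wang}, which develops an approach used for some classical groups in \cite{GI}. It rests on Heiermann's expression for $d(\pi)/d(\sigma)$ as a residue of the $\mu$-function \cite[\S8.6]{Hei04}, obtained at the end of a general spectral decomposition. The constants are then identified through a contour shift, the volume of an orbit of unramified twists, and a comparison of Haar measures involving Gross's motive and relative root subgroups. The conjecture \eqref{HII} itself has been treated for several families which overlap with the present case: through Hecke algebras for unipotent representations \cite{FOS} and principal series \cite{Ricci}, and through twisted endoscopy for classical groups \cite{BP} and $\mathrm G_2$ \cite{Takanashi}.

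We derive the residue formula, with its constant, directly from \eqref{schur}. Realize $\pi$ in a representation induced from $P$, and $\tilde\pi$ in one induced from the \emph{opposite} parabolic $\bar P=M\bar N$. Vectors in these models give scalar functions $U$ on $N\backslash G$ and $V$ on $\bar N\backslash G$, and the product $UV$ is a function on $A_M\backslash G$. The proof consists of three observations.
\begin{itemize}
\item The average of $UV$ over left translates by a small compact open subgroup is the product of the averages of $U$ and $V$. These are matrix coefficients of $\pi$ and $\tilde\pi$, so the integral of this average over $G/A_G$ is $1/d(\pi)$.
\item The integral of $UV$ over $A_M\backslash G$ is $1/d(\sigma)$ times a coefficient of the standard intertwining operator, and it vanishes. Inserting the weight $H_P-H_{\bar P}$ differentiates the operator.
\item The first integral equals the weighted integral, up to an explicit constant.
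\end{itemize}
Only one normalization of Haar measures occurs, and the simplicity of the pole of $\mu$ comes out of the argument. Besides the basic facts listed in \S\ref{sec preliminaries}, we need Shahidi's product formula for $\mu$. As in \cite{Wang}, it is what connects the hypothesis (H3) with intertwining operators.

Some ingredients are borrowed. The weight $H_P-H_{\bar P}$ is Arthur's weight in corank one, and obtaining it by truncating an $A_M$-invariant integrand is an idea of his \cite{Arthur}. The appearance of the derivative of an intertwining operator is familiar from the Maass--Selberg relations, and testing such operators on the open cell is a standard device. The factorization of the adjoint $\gamma$-factor in \S\ref{sub adjoint} is that of \cite[\S5.2]{Wang}, and we include its short proof. Our contribution is the argument of \S\ref{sec harmonic}.

The paper is organized as follows. Notation and standard facts are collected in \S\ref{sec preliminaries}, and measures are fixed in \S\ref{sec measures}. The residue formula is proved in \S\ref{sec harmonic} and rewritten in terms of $\gamma$-factors in \S\ref{sec parameters}. The theorem follows in \S\ref{sec main}. In \S\ref{sec application}, which is not needed for the theorem, we prove the identity between component groups, checked in \cite{Wang} for $\GL_{2n}$ and $\mathrm G_2$. Thus \eqref{HII} holds for $\pi$ if and only if it holds for $\sigma$.

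\section{Preliminaries}\label{sec preliminaries}
\subsection{General notations}\label{sub notations}
\begin{itemize}
\item The ring of integers of $F$ is $\fo$, its maximal ideal is $\fp$, and $q=|\fo/\fp|$. Algebraic groups are written in boldface and their $F$-points in ordinary type. The symbol $X^*$ stands for $F$-rational characters.
\item From now on $\bG$ is unramified and $\bP=\bM\bN$ is as in the introduction, with opposite $\bar\bP=\bM\bar\bN$. We choose a reductive $\fo$-model of $\bG$ to which the fixed Borel pair extends. Then $\bM,\bN,\bar\bN,\bA_{\bM},\bA_{\bG}$ extend to smooth subgroup schemes, and $G=PK_0=\bar PK_0$ with $K_0=\bG(\fo)$.
\item For a smooth $\fo$-group $\bL$ and $r\ge1$, put $\bL(\fp^r)=\ker(\bL(\fo)\to\bL(\fo/\fp^r))$. A \emph{congruence subgroup} is a group $K=\bG(\fp^r)$. With $K_L=K\cap L$, multiplication $K_N\times K_M\times K_{\bar N}\to K$ is bijective, for any order of the factors.
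\item As in Shahidi's theory, $\alpha^\vee$ is the coroot of an absolute simple root restricting to $\alpha$. Its pairing with an $F$-rational character does not depend on which one is taken. The half sum $\rho_{\bP}$ of the roots in $\bN$ is a positive multiple of $\chi$, so
\[
\tilde\alpha:=\langle\rho_{\bP},\alpha^\vee\rangle^{-1}\rho_{\bP}=\langle\chi,\alpha^\vee\rangle^{-1}\chi .
\]
\item Define $H:M\to\RR$ by $H(x)=-\langle\chi,\alpha^\vee\rangle^{-1}\log_q|\chi(x)|$. We abbreviate $\sigma_{s\tilde\alpha}=\sigma\otimes q^{-sH}$ to $\sigma_s$.
\item Identify $\bA_{\bM}/\bA_{\bG}$ with $\mathbb G_m$ so that $\chi$ restricts to $z\mapsto z^m$, and let $a\in A_M$ lift a uniformizer. Then
\begin{equation}\label{ell}
\ell:=H(a)=\frac{m}{\langle\chi,\alpha^\vee\rangle}.
\end{equation}
The groups $a^{-i}K_{\bar N}a^i$ shrink to $\{1\}$ as $i\to+\infty$ and exhaust $\bar N$ as $i\to-\infty$.
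\item For $n\in N$, $\bar n\in\bar N$, $x\in M$ and $k\in K_0$, put $H_P(nxk)=H_{\bar P}(\bar nxk)=H(x)$. The \emph{weight}
\[
v:=H_P-H_{\bar P}
\]
is left $M$-invariant and right $K_0$-invariant.
\end{itemize}

It is well known that $v\geq0$, and we recall why. It suffices to see that $H_P\ge0$ on $\bar N$. Put $d=\dim\bN$, give $\bigwedge^d\Lie(\bG)$ the norm defined by its $\fo$-structure, and let $\xi\in\bigwedge^d\Lie(\bN)$ have norm one. Then $\|\Ad(g^{-1})\xi\|=q^{cH_P(g)}$ with $c=\langle2\rho_{\bP},\alpha^\vee\rangle>0$. For $g\in\bar N$, the vector $\Ad(g^{-1})\xi$ is $\xi$ plus terms of lower $\bA_{\bM}$-weight, so its norm is at least one.

\subsection{Harmonic analysis}\label{sub harmonic}
Let $\sigma$ be an irreducible unitary supercuspidal representation of $M$. Write $I(s)=i_P^G\sigma_s$ and $\bar I(s)=i_{\bar P}^G\sigma_s$ for the normalized inductions. Restriction to $K_0$ realizes each family on a space independent of $s$, and holomorphy and derivatives in $s$ refer to this realization. We use the following facts.
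\begin{itemize}
\item[(F1)] (\cite[\S\S I.1, I.3]{Wald}) On continuous functions on $G$ which transform on the left by the modulus character $\delta_{\bar P}$ of $\bar P$, integration over $N$ converges, is $G$-invariant, and is a constant multiple of integration over $K_0$. Hence
\[
\langle f,\tilde f\rangle=\int_N\langle f(n),\tilde f(n)\rangle\,dn
\]
identifies $i_{\bar P}^G(\tilde\sigma\otimes q^{sH})$ with the contragredient of $\bar I(s)$, and on restrictions to $K_0$ this pairing is independent of $s$.
\item[(F2)] (\cite[\S\S IV.1--IV.3]{Wald}) For $\mathrm{Re}(s)>0$ the integrals
\[
\langle (J(s)u)(g),\tilde w\rangle=\int_{\bar N}\langle u(\bar ng),\tilde w\rangle\,d\bar n
\qquad(u\in I(s),\ \tilde w\in\tilde\sigma)
\]
converge absolutely and define a holomorphic family of $G$-maps $J(s):I(s)\to\bar I(s)$. Integration over $N$ likewise defines $\bar J(s):\bar I(s)\to I(s)$ for $\mathrm{Re}(s)<0$. Both extend to rational functions of the character $q^{-sH}$. The composites $\bar J(s)J(s)$ and $J(s)\bar J(s)$ equal the same scalar function, which is not identically zero and is denoted by $\mu(s)^{-1}$.
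\item[(F3)] (Geometric lemma, \cite[2.8, 2.12, 5.2]{BZ}) The length of $I(s)$ is at most two. In the normalized Jacquet module of $\bar I(s)$ along $N$, the quotient by the image of the functions supported in $\bar PN$ is either zero or the conjugate of $\sigma_s$ by an element of $N_G(M)$ which inverts $A_M/A_G$.
\item[(F4)] (Langlands quotient, \cite[Chapter XI, \S2]{BW}) For real $s>0$, the image of $J(s)$ is irreducible and not tempered.
\end{itemize}

\subsection{Parameters and local factors}\label{sub parameters}
The local Langlands correspondence (LLC) is expected to attach to a discrete series $\pi$ of $G$ a discrete parameter $\varphi_\pi:\W_F\times\SL_2(\CC)\to{}^LG$ which is bounded on the Weil group $\W_F$. Let $\Gamma$ be the absolute Galois group of $F$. The following notation is also used for $\bM$.
\begin{itemize}
\item $\widehat G^\natural\subset\widehat G$ is the dual group of $\bG/\bA_{\bG}$. The centralizer of $\varphi_\pi$ in $\widehat G^\natural$ is finite, so it equals its component group $\cS^\natural_{\varphi_\pi}$.
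\item $\Ad$ is the action of ${}^LG$ on $\widehat{\mathfrak g}/Z(\widehat{\mathfrak g})^\Gamma$. The factor $\gamma(s,\pi,\Ad,\psi)=\gamma(s,\Ad\circ\varphi_\pi,\psi)$ is finite and nonzero at $s=0$ \cite[Lemma 1.2]{HII}.
\end{itemize}

Recall from \cite{Tate} that $\gamma(s,\tau,\psi)=\varepsilon(s,\tau,\psi)L(1-s,\tilde\tau)/L(s,\tau)$ is multiplicative in $\tau$, that twisting $\tau$ by $\|\cdot\|^t$ replaces $s$ by $s+t$, and that replacing $\psi$ by $\bar\psi$ changes it by a sign. We also need two further standard properties.
\begin{itemize}
\item[(F5)] (\cite[\S3]{Shahidi}) A representation $\tau$ of $\W_F\times\SL_2(\CC)$ has the same $\gamma$-factor as the representation $w\mapsto\tau(w,\diag(\|w\|^{1/2},\|w\|^{-1/2}))$ of $\W_F$.
\item[(F6)] If $\tau$ is a bounded representation of $\W_F$, then $\gamma(s,\tau,\psi)$ is finite and nonzero for real $s\ne0,1$. Indeed, the poles of $L(s,\tau)$ and $L(s,\tilde\tau)$ are purely imaginary.
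\end{itemize}

\section{Haar Measures}\label{sec measures}
The measure on $G/A_G$ in \eqref{HII} is built from the $\psi$-self-dual measure on $F$ and an invariant top form with nonzero reduction on the split $\fo$-form of $\bG/\bA_{\bG}$, transported by any isomorphism over $\overline F$ (cf.\ \cite{GG} and the correction to \cite{HII}). The same recipe gives the measure on $M/A_M$.

If $\psi$ is replaced by $x\mapsto\psi(bx)$, both $d(\pi)$ and $|\gamma(0,\pi,\Ad,\psi)|$ are multiplied by $|b|^{-\dim(\bG/\bA_{\bG})/2}$ \cite[\S1]{HII}, and similarly for $\sigma$. The theorem is therefore independent of $\psi$. \emph{We assume from now on that $\psi$ has conductor $\fo$}, so that $\vol(\fo)=1$.

On the $F$-points of each smooth $\fo$-group $\bL$ that occurs, we use the measure given by an invariant top form of $\bL$ with nonzero reduction. By smoothness, it is characterized by
\begin{equation}\label{normalization}
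\vol(\bL(\fp))=q^{-\dim\bL}.
\end{equation}
On $G/A_G$ and $M/A_M$ these are the measures described above, because a reductive $\fo$-group splits over the integers of a finite unramified extension. We give $A_M\backslash G$ the quotient measure.

\begin{lemma}\label{measures}
For a nonnegative or integrable function $\Phi$ on $A_M\backslash G$,
\begin{equation}\label{big cell}
\int_{A_M\backslash G}\Phi(g)\,dg=\int_N\int_{\bar N}\int_{M/A_M}\Phi(x\bar nn)\,dx\,d\bar n\,dn.
\end{equation}
For a nonnegative or integrable function $\Psi$ on $G/A_G$ which is left $\bA_{\bM}(\fo)$-invariant,
\begin{equation}\label{unfold}
\int_{G/A_G}\Psi(g)\,dg=(1-q^{-1})\int_{A_M\backslash G}\sum_{i\in\ZZ}\Psi(a^ig)\,dg.
\end{equation}
\end{lemma}

\begin{proof}
If $\bA$ is a central split torus of $\bL$, then $(\bL/\bA)(F)=L/A$ by Hilbert's Theorem 90, and $(\bL/\bA)(\fp)=\bL(\fp)/\bA(\fp)$ by Hensel's lemma. So \eqref{normalization} is compatible with quotients by such tori. This gives \eqref{unfold}, since $\fo^\times\subset F^\times=A_M/A_G$ has volume $1-q^{-1}$.

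The open cell $M\bar NN$ has full measure in $G$, and on it $dg$ is a constant multiple of $dx\,d\bar n\,dn$. The constant is $1$ by \eqref{normalization}, because $\bG(\fp)=\bM(\fp)\bar\bN(\fp)\bN(\fp)$. This gives \eqref{big cell}.
\end{proof}

\section{Tools from Harmonic Analysis}\label{sec harmonic}
Neither the LLC nor genericity is used in this section. For a congruence subgroup $K$ and a locally constant function $\Phi$ on $G$, write
\[
\Phi^K(g)=\vol(K)^{-1}\int_K\Phi(kg)\,dk.
\]

\subsection{A truncation lemma}
\begin{lemma}\label{truncation}
Let $\Phi$ be a locally constant function on $A_M\backslash G$ such that $(1+v)\Phi$ is integrable and $\int_{A_M\backslash G}\Phi=0$. If $\Phi^K$ is integrable on $G/A_G$, then
\[
\int_{G/A_G}\Phi^K(g)\,dg=-\frac{1-q^{-1}}{\ell}\int_{A_M\backslash G}\Phi(g)v(g)\,dg.
\]
\end{lemma}

\begin{proof}
We truncate by the height
\[
h(g)=\min_{k\in K}H_P(kg)=\min_{\bar n\in K_{\bar N}}H_P(\bar ng),
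\]
which is left invariant under $K$, $A_G$ and $\bA_{\bM}(\fo)$. Fix $g$ and put $t=H_{\bar P}(g)$. Since $H_P(\bar ng)=t+v(\bar ng)$ for all $\bar n\in\bar N$, we have
\[
h(a^ig)=t+i\ell+e_i,\qquad e_i=\min\{v(\bar ng):\bar n\in a^{-i}K_{\bar N}a^i\}.
\]
Thus $0\le e_i\le v(g)$. For $i\gg0$ we have $e_i=v(g)$, because $v$ is locally constant. For $i\ll0$ we have $e_i=0$, because $\bar Ng$ meets $MK_0$, where $v$ vanishes.

For $T\in\ell\ZZ_{>0}$, let $\theta_T(y)=\max(0,1-|y|/T)$. Any coset $y+\ell\ZZ\neq\ell\ZZ$ has $T/\ell$ points where $\theta_T'=1/T$ and $T/\ell$ points where $\theta_T'=-1/T$, and $\theta_T'$ vanishes at its other points. Hence $\sum_i\theta_T(y+i\ell)$ is constant in $y$, equal to its mean value $T/\ell$. It follows that
\[
E_T(g):=\sum_{i\in\ZZ}\theta_T(h(a^ig))-\frac T\ell
=\int_0^{v(g)}\sum_{i\,:\,e_i>y}\theta_T'(t+y+i\ell)\,dy.
\]
Let $0<y<v(g)$ with $t+y\notin\ell\ZZ$. The inner sum has absolute value at most $1/\ell$. Its index set differs from $\{i:t+y+i\ell>0\}$ by a finite set independent of $T$, so the sum is $-1/\ell+O(1/T)$. Therefore
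\[
|E_T(g)|\le v(g)/\ell,\qquad\lim_{T\to\infty}E_T(g)=-v(g)/\ell.
\]

By \eqref{unfold} and this bound, $\theta_T(h)\Phi$ is integrable on $G/A_G$. The $K$-invariance of $h$, formula \eqref{unfold} and the vanishing of $\int\Phi$ now give
\[
\int_{G/A_G}\theta_T(h)\,\Phi^K=\int_{G/A_G}\theta_T(h)\,\Phi=(1-q^{-1})\int_{A_M\backslash G}E_T\,\Phi .
\]
Let $T\to\infty$ and apply dominated convergence to the first and last integrals.
\end{proof}

\subsection{The residue formula}
Let $\sigma$ be as in \S\ref{sub harmonic}, let $s_0>0$, and let $\pi\subset I(s_0)$ be a discrete series.

\begin{lemma}\label{operators}
The operator $\bar J(s)$ is holomorphic at $s_0$, the function $\mu^{-1}$ vanishes at $s_0$, and $\pi=\ker J(s_0)=\im\bar J(s_0)$.
\end{lemma}

\begin{proof}
Let $f_s\in\bar I(s)$ be supported in $\bar PN$, with restriction to $K_0$ independent of $s$. Then
\begin{equation}\label{open cell}
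(\bar J(s)f_s)(1)=\int_Nf_s(n)\,dn
\end{equation}
is an integral over a fixed compact set, so it is entire in $s$. Suppose that $\bar J$ has a pole at $s_0$. Its leading Laurent coefficient is a nonzero $G$-map $R:\bar I(s_0)\to I(s_0)$, and $(Rf)(1)=0$ whenever $f$ is supported in $\bar PN$. So $f\mapsto(Rf)(1)$ induces a nonzero $M$-map from the quotient described in (F3) to $\sigma_{s_0}$. This is impossible, since $a$ acts on these two spaces by scalars of absolute values $q^{s_0\ell}$ and $q^{-s_0\ell}$. Thus $\bar J(s_0)$ is defined, and it is nonzero by \eqref{open cell}.

As $\pi$ is tempered, (F4) shows that $J(s_0)$ is nonzero and kills $\pi$. So $\ker J(s_0)=\pi$ by the bound on the length in (F3). Applying $\bar J(s_0)J(s_0)$ to $\pi$ shows that $\mu^{-1}(s_0)=0$. Hence $J(s_0)\bar J(s_0)=0$, and the nonzero image of $\bar J(s_0)$ must be $\pi$.
\end{proof}

The next statement is the corank one case of Heiermann's formula \cite[\S8.6]{Hei04}, with the constant found in \cite{Wang}.

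\begin{theorem}\label{residue}
The function $\mu$ has a simple pole at $s_0$, and
\[
\frac{d(\pi)}{d(\sigma)}=\ell\cdot\frac{\log q}{1-q^{-1}}\cdot\Res_{s=s_0}\mu(s).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{operators} and (F1), we may identify $\tilde\pi$ with the annihilator of $\ker\bar J(s_0)$ in $i_{\bar P}^G(\tilde\sigma\otimes q^{s_0H})$. Its pairing with $\pi$ is then
\[
\langle\bar J(s_0)f,\tilde u\rangle_\pi=\langle f,\tilde u\rangle\qquad(f\in\bar I(s_0),\ \tilde u\in\tilde\pi).
\]
Choose $f$ and $\tilde u$ with $\langle f,\tilde u\rangle=1$, and put $u=\bar J(s_0)f\in\pi$. Choose $w\in\sigma$ and $\tilde w\in\tilde\sigma$ with $\langle w,\tilde w\rangle=1$, and a congruence subgroup $K$ such that $K_M$ fixes both. Define
\[
U(g)=\langle u(g),\tilde w\rangle,\qquad V(g)=\langle w,\tilde u(g)\rangle,\qquad\Phi=UV.
\]
The function $U$ is left $NK_M$-invariant and $V$ is left $\bar NK_M$-invariant. They transform under $A_M$ by mutually inverse characters, so $\Phi$ is a function on $A_M\backslash G$.

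\medskip\noindent\emph{Step 1: Schur orthogonality on $G$.}
Since $K=K_NK_MK_{\bar N}$, averaging $U$ over $K_{\bar N}$ already gives $U^K$. As $V$ is left $K_{\bar N}$-invariant, averaging $UV$ over $K_{\bar N}$ gives $U^KV$. A further average over $K$ yields
\begin{equation}\label{product}
\Phi^K=U^KV^K.
\end{equation}

Both factors are matrix coefficients. Let $\tilde u_1\in\tilde\pi$ be the $K$-average of the linear form $u'\mapsto\langle u'(1),\tilde w\rangle$ on $\pi$. Then
\[
U^K(g)=\langle\pi(g)u,\tilde u_1\rangle_\pi.
\]
Let $f_1\in\bar I(s_0)$ be the $K$-fixed vector with support $\bar PK=\bar PK_N$ and $f_1(1)=\vol(K_N)^{-1}w$, and put $u_1=\bar J(s_0)f_1$. Since $K=K_{\bar N}K_MK_N$,
\[
V^K(g)=\vol(K_N)^{-1}\int_{K_N}V(ng)\,dn=\langle f_1,\tilde\pi(g)\tilde u\rangle=\langle u_1,\tilde\pi(g)\tilde u\rangle_\pi.
\]
The vector $u_1$ is $K$-fixed, and $u_1(1)=w$ by \eqref{open cell}. So $\langle u_1,\tilde u_1\rangle_\pi=1$. Also $\langle u,\tilde u\rangle_\pi=1$. By \eqref{product} and \eqref{schur}, the function $\Phi^K$ is integrable on $G/A_G$ and
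\begin{equation}\label{step 1}
\int_{G/A_G}\Phi^K=\frac1{d(\pi)}.
\end{equation}

\medskip\noindent\emph{Step 2: Schur orthogonality on $M$.}
For real $s>0$, put $u_s=q^{-(s-s_0)H_P}u$ and $\tilde u_s=q^{(s-s_0)H_{\bar P}}\tilde u$. These are the vectors of $I(s)$ and $i_{\bar P}^G(\tilde\sigma\otimes q^{sH})$ which agree with $u$ and $\tilde u$ on $K_0$. The function $\Phi_s=q^{-(s-s_0)v}\Phi$ satisfies
\[
\Phi_s(x\bar ng)=\langle\sigma(x)u_s(\bar ng),\tilde w\rangle\,\langle w,\tilde\sigma(x)\tilde u_s(g)\rangle
\qquad(x\in M,\ \bar n\in\bar N).
\]
Since $\sigma$ is supercuspidal, the second factor has compact support in $x$ modulo $A_M$. So $\int_{\bar N}\int_{M/A_M}|\Phi_s(x\bar ng)|\,dx\,d\bar n$ is a finite sum of integrals of the form $\int_{\bar N}|\langle u_s(\bar ng),\tilde w'\rangle|\,d\bar n$, and these converge by (F2). As a function of $g$, it is locally constant and transforms by $\delta_{\bar P}$. Hence $\Phi_s$ is integrable on $A_M\backslash G$, by (F1) and \eqref{big cell}.

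Now evaluate \eqref{big cell} for $\Phi_s$. The integral over $x$ is \eqref{schur} for $\sigma$, the one over $\bar n$ is $J(s)$, and the one over $n$ is the pairing of (F1). We get
\begin{equation}\label{step 2}
\int_{A_M\backslash G}q^{-(s-s_0)v}\,\Phi=\frac{\langle J(s)u_s,\tilde u_s\rangle}{d(\sigma)}\qquad(s>0).
\end{equation}
At $s=s_0$ this says that $\int\Phi=0$. Because the integral converges absolutely on an open interval around $s_0$, the function $v\Phi$ is integrable and we may differentiate under the integral sign.

\medskip\noindent\emph{Step 3: Comparison.}
Differentiating $J(s)\bar J(s)=\mu(s)^{-1}$ at $s_0$ and applying the result to $f$ gives
\[
J'(s_0)u+J(s_0)\bar J'(s_0)f=(\mu^{-1})'(s_0)f.
\]
The second term lies in $\im J(s_0)\subset\ker\bar J(s_0)$, so it is annihilated by $\tilde u$. Thus $\langle J'(s_0)u,\tilde u\rangle=(\mu^{-1})'(s_0)$, and the derivative of \eqref{step 2} at $s_0$ reads
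\[
-\log q\int_{A_M\backslash G}\Phi v=\frac{(\mu^{-1})'(s_0)}{d(\sigma)}.
\]
All hypotheses of Lemma \ref{truncation} have been verified. With \eqref{step 1}, it gives
\[
\frac1{d(\pi)}=\frac{1-q^{-1}}{\ell\log q}\cdot\frac{(\mu^{-1})'(s_0)}{d(\sigma)}.
\]
In particular the zero of $\mu^{-1}$ at $s_0$ is simple, and the formula follows.
\end{proof}

\begin{example}
Let $\bG$ be $\SL_2$ or $\PGL_2$, so that $\ell=1$ or $1/2$ respectively and $\vol(K_0)=1-q^{-2}$. Take $\sigma$ trivial and $s_0=1$. Then $\pi$ is the Steinberg representation, $d(\sigma)=1$, and
\[
\mu(s)=\frac{(1-q^{-s})(1-q^{s})}{(1-q^{s-1})(1-q^{-s-1})}.
\]
Theorem \ref{residue} gives the classical value $d(\pi)\vol(K_0)=\ell(q-1)$.
\end{example}

\section{Parameters}\label{sec parameters}
We return to the generic representations $\sigma$ and $\pi\subset I(1/j)$ of the introduction, and assume the LLC for $\bM$ and $\bG$.

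\subsection{The Hypotheses}\label{sub hypotheses}
Regard ${}^L\!M$ as a subgroup of ${}^LG$, and $\chi$ as a cocharacter of $Z(\widehat M)^\Gamma$. For $i\ge1$, let $r_i$ be the representation of ${}^L\!M$ on the subspace $\widehat{\mathfrak n}_i$ of $\widehat{\mathfrak n}=\Lie(\widehat N)$ where $\chi(z)$ acts by $z^{i\langle\chi,\alpha^\vee\rangle}$. Then $\widehat{\mathfrak n}=\bigoplus_i\widehat{\mathfrak n}_i$, and almost all $r_i$ are zero. Shahidi defines factors $\gamma^{\Sh}(s,\sigma,r_i,\psi)$ and proves \cite[Theorem 3.5, Corollary 3.6]{Shahidi} that, with $\mu$ normalized as in (F2) and \S\ref{sec measures},
\begin{equation}\label{shahidi}
\mu(s)=\prod_i\gamma^{\Sh}(is,\sigma,r_i,\bar\psi)\,\gamma^{\Sh}(-is,\tilde\sigma,r_i,\psi).
\end{equation}

The hypotheses of \cite[\S6.2]{Wang} are the following.
\begin{itemize}
\item[(H1)] The parameter $\varphi_\sigma$ is trivial on $\SL_2(\CC)$.
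\item[(H2)] The parameters $\varphi_\pi$ and $\varphi_\sigma$ agree on $\W_F$, and $\varphi_\pi$ maps $\diag(q^{1/2},q^{-1/2})\in\SL_2(\CC)$ to the element $\chi\bigl(q^{1/(j\langle\chi,\alpha^\vee\rangle)}\bigr)$ of $Z(\widehat M)^\Gamma$ attached to $\tilde\alpha/j$.
\item[(H3)] Shahidi's factors in \eqref{shahidi} agree with the Artin factors of $\tau_i:=r_i\circ\varphi_\sigma$ and of its dual $\tilde\tau_i$, respectively.
\end{itemize}

\subsection{The Adjoint $\gamma$-Factors}\label{sub adjoint}
\begin{proposition}\label{gamma}
Under {\rm(H1)--(H3)},
\[
\frac{|\gamma(0,\pi,\Ad,\psi)|}{|\gamma(0,\sigma,\Ad,\psi)|}=j\cdot\frac{\log q}{1-q^{-1}}\cdot\Bigl|\Res_{s=1/j}\mu(s)\Bigr|.
\]
\end{proposition}

\begin{proof}
As a representation of ${}^L\!M$, the space $\widehat{\mathfrak g}/Z(\widehat{\mathfrak g})^\Gamma$ is the sum of $\widehat{\mathfrak m}/Z(\widehat{\mathfrak m})^\Gamma$, a trivial line, and the $r_i\oplus\tilde r_i$. Apply (F5) to $\Ad\circ\varphi_\pi$. By (H1) and (H2), the resulting representation of $\W_F$ is
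\[
(\Ad\circ\varphi_\sigma)\oplus\mathbf 1\oplus\bigoplus_i\bigl(\tau_i\|\cdot\|^{i/j}\oplus\tilde\tau_i\|\cdot\|^{-i/j}\bigr),
\]
where the first $\Ad$ is that of ${}^L\!M$. Together with \eqref{shahidi} and (H3), this gives
\begin{align*}
\frac{\gamma(s,\pi,\Ad,\psi)}{\gamma(s,\sigma,\Ad,\psi)}
&=\frac{1-q^{-s}}{1-q^{s-1}}\prod_i\gamma(i/j+s,\tau_i,\psi)\,\gamma(-i/j+s,\tilde\tau_i,\psi),\\
\mu(1/j+s)&=\pm\prod_i\gamma(i/j+is,\tau_i,\psi)\,\gamma(-i/j-is,\tilde\tau_i,\psi).
\end{align*}
Set aside $\gamma(1+s,\tau_j,\psi)$ in the first product and $\gamma(1+js,\tau_j,\psi)$ in the second. By (F6) the remaining factors are finite and nonzero at $s=0$, and their product there is the same number $c$ in both lines. Since $\mu$ has a simple pole at $1/j$ by Theorem \ref{residue}, the function $\gamma(z,\tau_j,\psi)$ has a simple pole at $z=1$. Call its residue $\kappa$. The first line then tends to $c\kappa\log q/(1-q^{-1})$ as $s\to0$, and the second has residue $\pm c\kappa/j$ at $s=0$.
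\end{proof}

\section{The Conjecture and the Main Theorem}\label{sec main}
In the refined LLC for a quasi-split group, the members of the packet of a tempered parameter $\varphi$ are labelled by the irreducible representations of $\pi_0(Z_{\widehat G}(\varphi)/Z(\widehat G)^\Gamma)$. The labelling depends on a Whittaker datum, but the dimensions of the labels do not, and the member generic for that datum has trivial label. For our generic $\pi$ and $\sigma$ we therefore have $\dim\rho_\pi=\dim\rho_\sigma=1$, and \eqref{HII} predicts
\begin{equation}\label{prediction}
\frac{d(\pi)}{d(\sigma)}=\frac{|\cS^\natural_{\varphi_\sigma}|}{|\cS^\natural_{\varphi_\pi}|}\cdot
\frac{|\gamma(0,\pi,\Ad,\psi)|}{|\gamma(0,\sigma,\Ad,\psi)|}.
\end{equation}

\begin{theorem}\label{main}
Let $\bG$ be unramified, with standard maximal parabolic subgroup $\bP=\bM\bN$ attached to $\alpha$. Let $\sigma$ be an irreducible unitary generic supercuspidal representation of $M$, and let $\pi\subset i_P^G\sigma_{\tilde\alpha/j}$ be a generic discrete series, where $j\in\{1,2\}$. Assume the refined LLC for $\bG$ and $\bM$, and {\rm(H1)--(H3)}. Then
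\[
\frac{d(\pi)}{d(\sigma)}=j^{-1}\cdot\frac{m}{\langle\chi,\alpha^\vee\rangle}\cdot
\frac{|\gamma(0,\pi,\Ad,\psi)|}{|\gamma(0,\sigma,\Ad,\psi)|}.
\]
Consequently \eqref{prediction} is equivalent to
\begin{equation}\label{groups}
\frac{|\cS^\natural_{\varphi_\pi}|}{|\cS^\natural_{\varphi_\sigma}|}=j\cdot\frac{\langle\chi,\alpha^\vee\rangle}{m}.
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem \ref{residue} with $s_0=1/j$. The residue is positive because formal degrees are. By Proposition \ref{gamma}, $d(\pi)/d(\sigma)$ is thus $\ell/j$ times the quotient of the absolute values of the adjoint $\gamma$-factors, and $\ell$ is given by \eqref{ell}. Comparing with \eqref{prediction} gives the last assertion.
\end{proof}

\section{An Application to the Formal Degree Conjecture}\label{sec application}
The condition \eqref{groups} need not be checked case by case.

\begin{proposition}\label{component}
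The hypotheses {\rm(H1)} and {\rm(H2)} imply \eqref{groups}.
\end{proposition}

\begin{proof}
The dual group of $\bM/\bA_{\bG}$ is $\widehat M'=\widehat M\cap\widehat G^\natural$. As $\chi$ generates $X^*(\bM/\bA_{\bG})$, it maps $\CC^\times$ isomorphically onto $S=(Z(\widehat M')^\Gamma)^\circ$. The centralizer of $S$ in $\widehat G^\natural$ is $\widehat M'$. The inclusion $\bA_{\bM}/\bA_{\bG}\subset\bM/\bA_{\bG}$ is dual to a character $\nu:\widehat M'\to\CC^\times$ with kernel $\widehat M^\natural$, and $\nu(\chi(z))=z^m$.

Let $C$ be the centralizer of $\varphi_\sigma(\W_F)$ in $\widehat G^\natural$. It is reductive (cf.\ \cite[Proposition 5.2]{Hei06}, where such centralizers are used to construct $\varphi_\pi$). Put $D=Z_C(S)=C\cap\widehat M'$. We compute $[D:S]$ in two ways.

By (H1), the finite group $\cS^\natural_{\varphi_\sigma}$ is the kernel of $\nu$ on $D$. On $S$, the character $\nu$ is surjective with kernel of order $m$. Hence
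\[
[D:S]=|\cS^\natural_{\varphi_\sigma}|/m.
\]

In particular $S$ is a maximal torus of $C^\circ$, so $C^\circ$ has rank one and dimension at most three. By (H2) it contains the nontrivial group $\varphi_\pi(\SL_2(\CC))$. So the two groups are equal, and $\cS^\natural_{\varphi_\pi}=Z_C(C^\circ)\subset D$. An automorphism of $\SL_2(\CC)$ or $\PGL_2(\CC)$ which fixes a maximal torus pointwise is conjugation by an element of that torus. Therefore $D=S\cdot\cS^\natural_{\varphi_\pi}$.

The intersection $S\cap\cS^\natural_{\varphi_\pi}$ is the center of $C^\circ$, that is, the kernel of either root of $(C^\circ,S)$. The element $\varphi_\pi(\diag(q^{1/2},q^{-1/2}))$ of $S$ acts by $q$ on one root space of $C^\circ$, and by (H2) its $q$-eigenspace in $\widehat{\mathfrak g}$ is $\widehat{\mathfrak n}_j$. So this root is $\chi(z)\mapsto z^{j\langle\chi,\alpha^\vee\rangle}$, and
\[
[D:S]=|\cS^\natural_{\varphi_\pi}|/(j\langle\chi,\alpha^\vee\rangle).\qedhere
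\]
\end{proof}

\begin{corollary}
In the setting of Theorem \ref{main}, the conjecture \eqref{HII} holds for $\pi$ if and only if it holds for $\sigma$.
\end{corollary}

\begin{proof}
Theorem \ref{main} and Proposition \ref{component} give \eqref{prediction}.
\end{proof}

\begin{example}
In split $\mathrm G_2$, both maximal Levi subgroups are isomorphic to $\GL_2$, with $\chi=\det$, $\langle\chi,\alpha^\vee\rangle=1$ and $m=2=|\cS^\natural_{\varphi_\sigma}|$. Proposition \ref{component} gives $|\cS^\natural_{\varphi_\pi}|=j$, in agreement with the explicit parameters listed in \cite[\S7]{Wang}.
\end{example}

\end{document}
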